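\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ten}{\operatorname{Ten}}

\begin{document}

\begin{center}
{\LARGE\bf Sets of character degrees that bound\\[2mm] the $p$-length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
A set $S$ of powers of a prime $p$ bounds the $p$-length if every finite
$p$-solvable group whose Sylow $p$-subgroup has set of character degrees $S$
has $p$-length at most one. Eaton and Moret\'o asked which sets have this
property. We give the complete answer. For odd $p$ the condition is
$p\notin S$. For $p=2$ the conditions are $2\notin S$ and
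$\{4,8,16,32\}\not\subset S$. The proof follows a chain of tensor inductions
in the Weil module of an extraspecial group. The exception at the prime $2$ is
realized explicitly by a group of order $2^{23}\cdot 3^5$.
\end{abstract}

\section{Introduction}

Since the work of Hall and Higman \cite{HH} it has been known that the
$p$-length $l_p(G)$ of a finite $p$-solvable group $G$ is controlled by a
Sylow $p$-subgroup $P$. The basic example is the implication
\begin{equation}\label{abelian}
\cd(P)=\{1\}\quad\Longrightarrow\quad l_p(G)\le 1,
\end{equation}
where $\cd(P)$ is the set of degrees of the irreducible complex characters of
$P$. Eaton and Moret\'o \cite[Theorem 5.2]{EM} obtained the same conclusion
when $p$ is odd, $G$ is solvable and
\begin{equation}\label{window}
\cd(P)\subset\{1,p^a,p^{a+1},\dots,p^{2a}\}\quad\text{for some } a>1 .
\end{equation}
This led them to the following notion. A finite set $S$ of powers of $p$ with
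$1\in S$ \emph{bounds the $p$-length} if $\cd(P)=S$ implies $l_p(G)\le1$ for
every finite $p$-solvable $G$. They asked which sets bound the $p$-length
\cite[Question 5.3]{EM}. The problem is repeated as Question 4.2 in the survey
\cite{Mor}, from which we quote these statements.

Condition (\ref{window}) also occurs in the study of \emph{class bounding}
sets, that is, sets $S$ for which the $p$-groups with $\cd(P)=S$ have bounded
nilpotency class. The sets in (\ref{window}) are class bounding \cite{IM}.
Sets containing $p$ are not \cite{IS}, and neither are certain sets without
$p$ \cite{JM}. It is asked in \cite{Mor} how closely the two notions are
related.

In this paper we determine all the sets that bound the $p$-length.

\begin{theorem}
Let $S$ be a finite set of powers of a prime $p$ with $1\in S$.
\begin{enumerate}
\item If $p$ is odd, then $S$ bounds the $p$-length if and only if
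$p\notin S$.
\item If $p=2$, then $S$ bounds the $2$-length if and only if $2\notin S$ and
$\{4,8,16,32\}\not\subset S$.
\end{enumerate}
\end{theorem}

In particular (\ref{window}) forces $l_p(G)\le 1$ for all primes and all
$p$-solvable groups, and for odd $p$ the upper limit $p^{2a}$ can be removed.

Section 2 collects the notation and the standard facts that we need. In
Section 3 the problem is reduced to the orbits of a $p$-group on a Weil
module. Section 4 describes one step of tensor induction, which is enough to
treat odd primes. For $p=2$ this step has to be iterated, and the resulting
chains are studied in Section 5. The exceptional group is constructed in
Section 6. In Section 7 we realize all the remaining sets and complete the
proof of the Theorem. Some consequences are stated at the end.

\section{Basic definitions}

All groups are finite, and all modules are finite-dimensional left modules.
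Recall that $l_p(G)\le1$ means that $G/O_{p'}(G)$ has a normal Sylow
$p$-subgroup.

\subsection*{Degrees and orbits}

Let $U$ be a $p$-group and $W$ an $\F_pU$-module. We write $U_w$ for the
stabilizer of $w\in W$ and $W^K$ for the fixed space of $K\le U$. Put
\begin{equation}\label{D}
D(U,W)=\bigl\{\,|U:U_w|\,\psi(1)\ :\ w\in W,\ \psi\in\Irr(U_w)\,\bigr\}.
\end{equation}
If $V=\Hom(W,\F_p)$, then $\Irr(V)\cong W$ as a $U$-set, and every character
of $V$ extends to its stabilizer in $V\rtimes U$. Clifford theory therefore
gives
\begin{equation}\label{clifford}
\cd(V\rtimes U)=D(U,W).
\end{equation}
This set contains $\cd(U)$ and all the orbit sizes, and its members are at
most $|U|$. It does not contain $p$ if and only if
\begin{equation}\label{avoid}
p\notin\cd(U)\quad\text{and}\quad U\text{ has no orbit of size $p$ on }W .
\end{equation}
The second condition in (\ref{avoid}) says that
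\begin{equation}\label{fixed}
W^M=W^U\quad\text{for every maximal subgroup }M<U .
\end{equation}
In this form it clearly passes to submodules, direct sums and extensions of
scalars.

The first condition in (\ref{avoid}) will be used as follows. Let $C<U$ have
index $p$, let $\sigma\in U\setminus C$, and let $\varphi$ be a homomorphism
from $C$ to the additive group of a finite field. Then
\begin{equation}\label{inv}
p\notin\cd(U)\quad\Longrightarrow\quad
\varphi(\sigma^{-1}c\sigma)=\varphi(c)\ \text{ for all }c\in C .
\end{equation}
Indeed, otherwise $C$ has a linear character that is not $U$-invariant, and
this character induces to an irreducible character of degree $p$.

Let $F$ be a finite field of characteristic $p$ and $K$ a $p$-group. Every
$FK$-module has a full flag of submodules. A two-dimensional submodule has a
basis $v,w$ with
\begin{equation}\label{type}
gv=v,\qquad gw=w+\varphi(g)v\qquad(g\in K),
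\end{equation}
where $\varphi\colon K\to F$ is a homomorphism. We call $\varphi$ the
\emph{type} of the submodule. The orbit of $w$ has size $|\varphi(K)|$.

\subsection*{Quoted results}

Besides the usual properties of coprime action \cite[Chapters 5 and 6]{Gor},
we use two classical facts.

\begin{enumerate}
\item[(A)] Let $G$ be $p$-solvable. If $O_{p'}(G)=1$, then $G/O_p(G)$ acts
faithfully on $O_p(G)/\Phi(O_p(G))$. If $O_p(G)=1$, then $O_{p'}(G)$ contains
its own centralizer \cite[Section 1.2]{HH}.
\item[(B)] A $p$-group $Q$ with no normal subgroup $C_p\times C_p$ is cyclic,
or else $p=2$ and $Q$ is quaternion of order at least $8$, or dihedral or
semidihedral of order at least $16$ \cite[Theorem 5.4.10]{Gor}.
\end{enumerate}

The noncyclic groups in (B) are nonabelian and have a cyclic subgroup of index
$2$, so $2\in\cd(Q)$. Those of order at least $16$ satisfy
$Q/\gamma_3(Q)\cong D_8$.

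\subsection*{Weil modules}

Let $r\ne p$ be a prime and $E$ an extraspecial group of order $r^{2n+1}$.
Commutation makes $L=E/Z(E)$ a symplectic space over $\F_r$. Let $F$ be the
field obtained from $\F_p$ by adjoining the $r$-th roots of unity, and fix a
faithful character $Z(E)\to F^\times$. There is a unique absolutely
irreducible $FE$-module $X$ with this central character. It has dimension
$r^n$, and it is irreducible over $\F_pE$ because the central scalars
generate $F$.

Suppose that a $p$-group $K$ acts on $E$ and centralizes $Z(E)$. Each element
of $K$ is implemented on $X$ by an operator that is unique up to a scalar.
Since $p\nmid|F^\times|$, we have $H^1(K,F^\times)=H^2(K,F^\times)=0$. Hence
$X$ extends \emph{uniquely} to an $F[E\rtimes K]$-module, which we call the
\emph{Weil module}.

The group $K$ has the same kernel on $X$ as on $L$. An element that is trivial
on $X$ centralizes $E$, since $E$ is faithful on $X$. An element that is
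trivial on $L$ centralizes $E$ by coprime action, so it acts on $X$ as a
scalar of $p$-power order, that is, trivially.

\section{Reduction to extraspecial groups}

Both steps of this section follow the method of Hall and Higman \cite{HH}. The
first one produces a split quotient of the Sylow subgroup.

\begin{prop}\label{split}
Let $G$ be $p$-solvable with $l_p(G)\ge2$, and let $P$ be a Sylow
$p$-subgroup. There are a $p'$-group $R$, a $p$-group $U$ acting on $R$, and
an $\F_p[R\rtimes U]$-module $W$, such that $[R,U]$ acts nontrivially on $W$
and $D(U,W)\subset\cd(P)$.
\end{prop}

\begin{proof}
Passing to a quotient of $G$ replaces $P$ by a quotient, so it can only shrink
$\cd(P)$. We factor out $O_{p'}(G)$ and then the Frattini subgroup of
$O_p(G)$. By (A) we may now assume that $G$ has an elementary abelian normal
$p$-subgroup $N$ with $C_G(N)=N$ and $O_p(G/N)=1$. Moreover $p$ divides
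$|G/N|$, because the original group had $p$-length at least $2$.

Let $K/N=O_{p'}(G/N)$ and let $R$ be a complement to $N$ in $K$. Then
$N=V\times C_N(R)$ with $V=[N,R]$. Both factors are normal in $G$, since they
equal $[N,K]$ and $C_N(K)$. The Frattini argument gives $G=N\,N_G(R)$, and
$N\cap N_G(R)=C_N(R)$. Thus
$$
G/C_N(R)=V\rtimes H,\qquad H\cong G/N,\qquad O_{p'}(H)\cong R .
$$
Let $U\neq1$ be a Sylow $p$-subgroup of $H$. By (A) we have $[R,U]\ne1$. The
group $R$ is faithful on $V$, and hence on $W=\Hom(V,\F_p)$. Finally
$V\rtimes U$ is a quotient of $P$, and (\ref{clifford}) applies.
\end{proof}

The second step finds a Weil module inside $W$.

\begin{prop}\label{weil}
Let a $p$-group $U$ act on a $p'$-group $R$, and let $W$ be an
$\F_p[R\rtimes U]$-module on which $[R,U]$ acts nontrivially. Suppose that $U$
has no orbit of size $p$ on $W$. Then $U$ acts on some extraspecial $r$-group
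$E$, $r\ne p$, trivially on $Z(E)$ and irreducibly on $E/Z(E)$, and a
corresponding Weil module embeds in $W$ as an $\F_pU$-module.
\end{prop}

\begin{proof}
Replace $R$ by a minimal $U$-invariant subgroup for which the hypothesis
holds, and factor out the kernel of its action on $W$. Then $U$ acts
nontrivially on $R$ and centralizes every proper invariant subgroup.

Since $U$ normalizes a Sylow subgroup of $R$ for every prime, $R$ is an
$r$-group for some prime $r$. Since $[R,U,U]=[R,U]$, we have $R=[R,U]$. By
Maschke's theorem $R/\Phi(R)$ is an irreducible $U$-module. The centralizer of
$\Phi(R)$ in $R\rtimes U$ is normal and contains $U$, so it contains
$[R,U]=R$. Thus $\Phi(R)\le Z(R)$.

Extend the scalars of $W$ to a splitting field for $R$. We claim that $U$
stabilizes every homogeneous component of the resulting $R$-module. Suppose
that a component has stabilizer $U_0<U$. Choose a nonzero $U_0$-fixed vector
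$x$ in it, and a maximal subgroup $M$ of $U$ containing $U_0$. The vector
$\sum_{m\in M/U_0}mx$ is fixed by $M$. An element of $U\setminus M$ moves it
into the sum of other components. This contradicts (\ref{fixed}).

Take a nontrivial absolutely irreducible constituent of $W$ for $R$, and let
$E$ be the image of $R$ on it. By the claim, this constituent and its kernel
are $U$-invariant, and $E=[E,U]$. An invariant linear character is trivial on
$[E,U]$, so $E$ is nonabelian. The module $E/\Phi(E)$ is irreducible and
$\Phi(E)$ is central, so $Z(E)=\Phi(E)$. By coprime action $U$ has no
nontrivial fixed points on $E/E'=[E/E',U]$. As $U$ centralizes $\Phi(E)$, this
gives $\Phi(E)=E'$. This group is cyclic, because it acts faithfully by
scalars. It has exponent $r$, because $[x,y]^r=[x^r,y]=1$. Hence $E$ is
extraspecial.

Let $X$ be the Weil module with the central character of our constituent. As
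$W$ is a semisimple $\F_pR$-module, $\Hom_{\F_pR}(X,W)\ne0$. The $p$-group $U$
fixes a nonzero element of this $\F_p$-space. That element is a $U$-linear
map, and it is injective because $X$ is irreducible over $\F_pR$.
\end{proof}

\section{Tensor induction}

Let $C$ be a subgroup of index $p$ in a $p$-group $K$, let
$\sigma\in K\setminus C$, and let $Y$ be an $FC$-module. The \emph{tensor
induced} module $\Ten_C^K Y$ is the space $Y^{\otimes p}$ with the action
\begin{equation}\label{ten}
\begin{aligned}
c\,(x_0\otimes\dots\otimes x_{p-1})&=c_0x_0\otimes\dots\otimes c_{p-1}x_{p-1},
\qquad c_i=\sigma^{-i}c\,\sigma^i\quad(c\in C),\\
\sigma\,(x_0\otimes\dots\otimes x_{p-1})&=
\sigma^px_{p-1}\otimes x_0\otimes\dots\otimes x_{p-2}.
\end{aligned}
\end{equation}
The following decomposition of Weil modules is familiar from Hall--Higman
theory, see \cite{Ber,Dade}. We include a proof.

\begin{prop}\label{decomp}
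Let a $p$-group $K$ act on an extraspecial $r$-group $E$, trivially on $Z(E)$
and irreducibly on $L=E/Z(E)$. Suppose that the image of $K$ in $GL(L)$ has a
normal subgroup $A\cong C_p\times C_p$. Then there are a subgroup $C<K$ of
index $p$ and a $C$-invariant extraspecial subgroup $E_0<E$ with
$Z(E_0)=Z(E)$, such that $C$ is irreducible on $E_0/Z(E)$ and the Weil modules
$X$ of $E$ and $Y$ of $E_0$ satisfy
$$
X\cong\Ten_C^K Y .
$$
\end{prop}

\begin{proof}
By coprime action $L$ is the sum of the spaces $L^B$, where $B$ runs over the
$p+1$ subgroups of order $p$ in $A$. Irreducibility gives $L^A=0$. We have
$L=L^B\perp[L,B]$, and for $B'\ne B$ the space $L^{B'}$ lies in $[L,B]$,
because it contains no nonzero $B$-fixed vector. So the spaces $L^B$ are
nondegenerate and mutually orthogonal.

The group $K$ permutes the nonzero ones transitively. There is more than one
of them, since no $B$ acts trivially, and there are at most $p+1$. Hence there
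are exactly $p$. Let $C$ be the stabilizer of one of them, say $L_0$. Then
$$
L=L_0\perp\sigma L_0\perp\dots\perp\sigma^{p-1}L_0 ,
$$
and $C$ is irreducible on $L_0$.

Let $E_i$ be the preimage of $\sigma^iL_0$, so that $E$ is the central product
of the $E_i$. Let $e\in E_i$ act on the $i$-th factor of $Y^{\otimes p}$ as
$\sigma^{-i}e\sigma^i\in E_0$. Together with (\ref{ten}) this makes
$Y^{\otimes p}$ a module for $E\rtimes K$. Its restriction to $E$ is
absolutely irreducible and has the given central character. By uniqueness of
the extension, it is the Weil module.
\end{proof}

Let $\langle v,w\rangle\subset Y$ be a submodule of type $\varphi$, as in
(\ref{type}). Put $\bar v=v^{\otimes p}$, and let $w_i$ be the tensor with $w$
in position $i$ and $v$ in the other positions. Then $K$ fixes $\bar v$, and
(\ref{ten}) gives
\begin{equation}\label{linear}
\begin{aligned}
c\,w_i&=w_i+\varphi(c_i)\,\bar v ,\\
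\sigma w_i&=w_{i+1}\quad(i<p-1),\qquad
\sigma w_{p-1}=w_0+\varphi(\sigma^p)\,\bar v .
\end{aligned}
\end{equation}
These formulas already settle the case of odd primes.

\begin{prop}\label{odd}
Let a $p$-group $U$ act on an extraspecial $r$-group $E$, trivially on $Z(E)$
and irreducibly on $L=E/Z(E)$. Let $X$ be the Weil module, and suppose that
$p\notin D(U,X)$. Then $p=2$, and the image of $U$ in $GL(L)$ has a normal
subgroup $C_2\times C_2$.
\end{prop}

\begin{proof}
We may assume that $U$ is faithful on $L$, and hence on $X$. It is nontrivial,
because $L$ is irreducible of dimension at least $2$.

If $U=\langle g\rangle$ is cyclic, there is a vector $x$ with $(g-1)x\ne0$ and
$(g-1)^2x=0$. Its orbit has size $p$, contrary to (\ref{avoid}). The noncyclic
groups in (B) are excluded because they have a character of degree $2$. So $U$
has a normal subgroup $C_p\times C_p$, and $X=\Ten_C^UY$ by
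Proposition~\ref{decomp}.

Since $\dim Y\ge2$, the module $Y$ has a two-dimensional submodule, of type
$\varphi$ say. By (\ref{inv}) we have $\varphi(c_i)=\varphi(c)$ for all $i$,
so $C$ fixes $w_0-w_1$. If $p$ is odd, then
$$
\sigma(w_0-w_1)=w_1-w_2\ne w_0-w_1 ,
$$
and we obtain an orbit of size $p$. Hence $p=2$.
\end{proof}

\section{Chains. The prime 2}

In this section $p=2$. We call an $FK$-module \emph{thin} if every
two-dimensional submodule has a type $\varphi$ with $|\varphi(K)|\ge4$. If $Y$
is thin and $M<K$ is maximal, then
\begin{equation}\label{thin}
\dim Y^M\le 1 .
\end{equation}
Otherwise the submodule $Y^M$ contains a two-dimensional submodule whose type
vanishes on $M$.

\begin{prop}\label{two}
Let a $2$-group $U$ act on an extraspecial $r$-group $E$ of odd order,
trivially on $Z(E)$ and irreducibly on $L=E/Z(E)$. Let $X$ be the Weil module,
and suppose that $2\notin D(U,X)$. Then $U$ has orbits of sizes $4$, $8$, $16$
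and $32$ on $X$.
\end{prop}

\begin{proof}
We may assume that $U$ is faithful on $L$. Applying Proposition~\ref{decomp}
as long as possible, we get a chain of subgroups and Weil modules
\begin{equation}\label{chain}
U=K_0>K_1>\dots>K_m,\qquad X_0=X,\qquad X_j=\Ten_{K_{j+1}}^{K_j}X_{j+1}.
\end{equation}
The image $Q$ of $K_m$ in $GL(X_m)$ has no normal subgroup $C_2\times C_2$.
By Proposition~\ref{odd} we have $m\ge1$. Each $X_j$ has odd dimension at
least $3$.

\medskip\noindent\emph{Step 1: $X_1$ is thin.}
Put $C=K_1$, and let $\langle v,w\rangle\subset X_1$ have type $\varphi$. By
(\ref{inv}) and (\ref{linear}), the vector $y=w\otimes v+v\otimes w$ is fixed
by $C$, and $\sigma y=y+\varphi(\sigma^2)\,v\otimes v$. There is no orbit of
size $2$, so $\varphi(\sigma^2)=0$. It follows that $\sigma$ fixes
$w\otimes w$. For $c\in C$ we have
$$
c\,(w\otimes w)=w\otimes w+\varphi(c)\,y+\varphi(c)^2\,v\otimes v .
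$$
Therefore
\begin{equation}\label{ww}
\text{the $U$-orbit of $w\otimes w$ has size }|\varphi(C)| .
\end{equation}
So $|\varphi(C)|\ne2$. Also $\varphi\ne0$, for otherwise
$\{w\otimes v,\,v\otimes w\}$ is an orbit. Thus $|\varphi(C)|\ge4$.

\medskip\noindent\emph{Step 2: all the modules $X_1,\dots,X_m$ are thin.}
Suppose that $X_j$ is thin, where $1\le j<m$. Let
$\langle v,w\rangle\subset X_{j+1}$ have type $\psi$, and let
$\sigma\in K_j\setminus K_{j+1}$. By (\ref{linear}), the vectors $v\otimes v$
and $w\otimes v+v\otimes w$ span a submodule of $X_j$. Its type $\varphi$ is
given by
$$
\varphi(c)=\psi(c)+\psi(\sigma^{-1}c\sigma)\quad(c\in K_{j+1}),\qquad
\varphi(\sigma)=\psi(\sigma^2).
$$
Hence $\varphi(K_j)\subset\psi(K_{j+1})$, and $|\psi(K_{j+1})|\ge4$.

\medskip\noindent\emph{Step 3: $Q\cong Q_8$, $\dim X_m=3$ and $F=\F_4$.}
The $Q$-module $X_m$ is thin. A homomorphism from a cyclic group to $F$ takes
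at most two values, so $Q$ is one of the noncyclic groups in (B). Let
$\langle g\rangle$ be a cyclic subgroup of index $2$. By (\ref{thin}), $g$ has
a single Jordan block on $X_m$.

Choose a three-dimensional submodule, with a basis $v,w,t$ such that
\begin{equation}\label{three}
qv=v,\qquad qw=w+\varphi(q)v,\qquad qt=t+\varphi'(q)w+\zeta(q)v\qquad(q\in Q).
\end{equation}
Here $\varphi$ and $\varphi'$ are homomorphisms. Both are nonzero at $g$,
since $g$ has a single Jordan block. Squaring (\ref{three}) gives
\begin{equation}\label{square}
q^2t=t+\varphi(q)\varphi'(q)\,v .
\end{equation}

Suppose that $|Q|\ge16$. Unitriangular $3\times3$ matrices form a group of
class at most $2$, so the action (\ref{three}) factors through
$Q/\gamma_3(Q)\cong D_8$. This group is generated by two involutions $a$ and
$b$. By (\ref{square}),
$\varphi(a)\varphi'(a)=\varphi(b)\varphi'(b)=0$. Thinness forces
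$\varphi(a)\ne0$ and $\varphi(b)\ne0$. So $\varphi'=0$, a contradiction.

Thus $Q\cong Q_8$. The element $g$ has order $4$, so its Jordan block has size
at most $4$. Hence $\dim X_m=3$, $r=3$ and $F=\F_4$. By (\ref{square}), the
unique involution $g^2$ of $Q$ moves every vector of $t+\langle v,w\rangle$.
All these vectors therefore have $Q$-orbits of size $8$.

\medskip\noindent\emph{Step 4: the orbit sizes.}
Since $F=\F_4$, a type in a thin module takes exactly four values. So each of
$X_1,\dots,X_m$ contains an orbit of size $4$. By (\ref{ww}), so does $X_0$.

Let $x\in X_{j+1}$ have a $K_{j+1}$-orbit of size $n>1$, and let
$v\in X_{j+1}$ be a nonzero fixed vector. The $K_j$-orbit of $x\otimes v$
consists of the vectors $cx\otimes v$ and $v\otimes cx$ with $c\in K_{j+1}$.
It has size $2n$, because $x$ is not a multiple of $v$. Going up the chain
(\ref{chain}), we find that $U$ has orbits of sizes
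$$
4,\qquad 4\cdot2^j\quad(1\le j\le m),\qquad 8\cdot 2^m .
$$
This proves the Proposition when $m\ge2$.

Let $m=1$. Only the size $32$ is missing. The map $c\mapsto(c_0,c_1)$ of
(\ref{ten}) embeds $C=K_1$ in $Q\times Q$. By (\ref{inv}) we have
$\varphi(c_0)=\varphi(c_1)$, and the kernel of $\varphi$ on $Q$ has order $2$.
Hence $|C|\le16$ and $|U|\le32$. The group $U$ is nonabelian and has no
character of degree $2$, so $|U|=32$.

The set $t+\langle v,w\rangle$ has $16$ elements, so it contains a vector $t'$
outside the orbit $Qt$. Two pure tensors with all factors in this set are
equal only if their factors are equal. An element of $C$ that fixes
$t\otimes t'$ thus fixes both factors, and is trivial. An element outside $C$
sends $t\otimes t'$ to a tensor whose first factor lies in $Qt'$. So the orbit
of $t\otimes t'$ has size $32$.
\end{proof}

Propositions \ref{split}, \ref{weil}, \ref{odd} and \ref{two} combine as
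follows. Let $l_p(G)\ge2$ and $p\notin\cd(P)$. Then $p\notin D(U,W)$ for the
pair of Proposition~\ref{split}. By Proposition~\ref{weil}, $W$ contains a
Weil module $X$, and $D(U,X)\subset D(U,W)\subset\cd(P)$. We conclude that
\begin{equation}\label{half}
l_p(G)\ge2,\ \ p\notin\cd(P)\quad\Longrightarrow\quad
p=2\ \text{ and }\ \{4,8,16,32\}\subset\cd(P).
\end{equation}
So the sets listed in the Theorem do bound the $p$-length.

\section{Example. A group of 2-length two with degrees $1,4,8,16,32$}

We now show that the case $m=1$ of Section 5 occurs.

Let $Q=Q_8\le Sp_2(3)$ act on the extraspecial group $E_0$ of order $27$ and
exponent $3$, centralizing its centre. Let $z$ be the involution of $Q$. The
Weil module $Y$ has dimension $3$ over $\F_4$, and $Q$ acts on it faithfully.
It is one of the exceptional modules of $Q_8$ known from Dade's work
\cite{Dade}.

Write the action of $Q$ in the form (\ref{three}). Every element $q$ of order
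$4$ has $q^2=z$. By (\ref{square}), the product $\varphi(q)\varphi'(q)$ has the
same nonzero value for all such $q$. Rescale $t$ to make this value $1$. Then
$\varphi$ is injective on $Q/\langle z\rangle$, and
\begin{equation}\label{Y}
\varphi(Q)=\F_4,\qquad\varphi'=\varphi^2,\qquad zw=w,\qquad zt=t+v .
\end{equation}

Let $E$ be the central product of two copies of $E_0$, and let $\sigma$
interchange the copies. Put
$$
U=\bigl\langle\,(q,q)\ (q\in Q),\ \ (1,z),\ \ \sigma\,\bigr\rangle\le Q\wr C_2 .
$$
This is the central product of the diagonal $Q_8$ and of
$\langle(1,z),\sigma\rangle\cong D_8$. Thus $U$ is extraspecial of order $32$,
with $\Phi(U)=\langle(z,z)\rangle$ and $\cd(U)=\{1,4\}$. It acts irreducibly
on $E/Z(E)$, since $(1,z)$ separates the two planes, $Q$ is irreducible on
each of them, and $\sigma$ interchanges them. The Weil module is
$X=Y\otimes Y$.

\begin{prop}\label{example}
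For this pair, $D(U,X)=\{1,4,8,16,32\}$.
\end{prop}

\begin{proof}
We omit the tensor signs and put $y=wv+vw$. Suppose that $x\in X$ has an orbit
of size at most $2$. Then $x$ is fixed by $(z,z)$. By (\ref{Y}), the operator
$(z,z)-1$ kills $vv$, $wv$, $vw$, $ww$, and it acts on the other basis vectors
by
$$
tv\mapsto vv,\quad vt\mapsto vv,\quad tw\mapsto vw,\quad wt\mapsto wv,\quad
tt\mapsto tv+vt+vv .
$$
Its kernel is spanned by $vv$, $y$, $wv$, $ww$ and $tv+vt$. The first two
vectors are fixed by $U$, so we may assume that
$$
x=\alpha\,wv+\beta\,ww+\gamma\,(tv+vt).
$$
With $s=\varphi(q)$, the generators of $U$ act on $x$ as follows:
\begin{equation}\label{moves}
\begin{aligned}
\sigma x-x&=\alpha\,y,\\
(1,z)\,x-x&=\gamma\,vv,\\
(q,q)\,x-x&=(\beta s+\gamma s^2)\,y+(\alpha s+\beta s^2)\,vv .
\end{aligned}
\end{equation}
Here $s$ runs over all of $\F_4$. The vectors (\ref{moves}) take at most one
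nonzero value.

If $\alpha\ne0$, this value is $\alpha y$. Then $\alpha s+\beta s^2=0$ for all
$s\in\F_4$, which is impossible. So $\alpha=0$. If $\beta\ne0$, the
coefficient $\beta s^2$ of $vv$ takes four values. So $\beta=0$. If
$\gamma\ne0$, the coefficient $\gamma s^2$ of $y$ takes four values. So
$\gamma=0$.

Thus $U$ has no orbit of size $2$, and $2\notin D(U,X)$ by (\ref{avoid}). By
Proposition~\ref{two}, the set $D(U,X)$ contains $4$, $8$, $16$ and $32$. All
its members are at most $|U|=32$.
\end{proof}

Put
$$
G_0=\Hom(X,\F_2)\rtimes(E\rtimes U),\qquad |G_0|=2^{23}\cdot3^5 .
$$
We have $O_{2'}(G_0)=1$, because $E$ is faithful on $X$. A Sylow $2$-subgroup
is not normal, because $[E,U]\ne1$. So $G_0$ has $2$-length $2$. By
(\ref{clifford}), its Sylow $2$-subgroup has character degrees $1,4,8,16,32$.

\section{Realization of prescribed sets}

It remains to show that every set not listed in the Theorem is exactly the set
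of degrees of a Sylow subgroup in a group of $p$-length at least $2$. Direct
products are not suitable, as they introduce products of degrees. We use
nested stabilizers instead, in the spirit of Isaacs' realization of arbitrary
sets of $p$-powers as degree sets \cite{Isa}.

\begin{prop}\label{extend}
Let a $p$-group $U$ act nontrivially on a $p'$-group $R$, and let $W$ be an
$\F_p[R\rtimes U]$-module on which $R$ is faithful. Let $T$ be an
$\F_pU$-module with a nonzero $U$-invariant linear form $\varepsilon$ such that
\begin{equation}\label{regular}
U_y=1\quad\text{whenever }\varepsilon(y)\ne0 .
\end{equation}
Let $s_1<\dots<s_n$ be powers of $p$ greater than $|U|$, where $n\ge0$. Then
there is a $p$-solvable group $G$ with $l_p(G)\ge2$ whose Sylow $p$-subgroup
$P$ satisfies
$$
\cd(P)=D\bigl(U,\;W\oplus(\ker\varepsilon)^{\oplus n}\bigr)\cup\{s_1,\dots,s_n\}.
$$
\end{prop}

\begin{proof}
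Choose an elementary abelian $p$-group $A$, written additively, and subgroups
$A_1>\dots>A_n$ with $|A:A_i|=s_i/|U|$. Let $U\times A$ act on
$T_i=T\oplus A/A_i$ by
$$
(u,a)\,(y,x)=\bigl(uy,\ x+\varepsilon(y)a\bigr).
$$
Let $R$ act trivially on each $T_i$, and let $A$ act trivially on $W$. Put
$$
\widetilde W=W\oplus T_1\oplus\dots\oplus T_n,\qquad
G=\Hom(\widetilde W,\F_p)\rtimes\bigl((R\rtimes U)\times A\bigr).
$$
Since $R$ is faithful on $\widetilde W$, we have $O_{p'}(G)=1$. Since
$[R,U]\ne1$, a Sylow $p$-subgroup $P$ is not normal. So $l_p(G)\ge2$, and
$\cd(P)=D(U\times A,\widetilde W)$ by (\ref{clifford}).

Consider a vector with components $w\in W$ and $(y_i,x_i)\in T_i$. Suppose
that some $\varepsilon(y_i)$ is nonzero, and take the largest such $i$. By
(\ref{regular}), the stabilizer of the vector is $1\times A_i$. This group is
abelian of index $s_i$, so the vector contributes only $s_i$ to (\ref{D}).
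Each $s_i$ arises in this way.

If all $\varepsilon(y_i)$ vanish, the stabilizer is
$U_{(w,y_1,\dots,y_n)}\times A$. These vectors contribute exactly
$D(U,W\oplus(\ker\varepsilon)^{\oplus n})$.
\end{proof}

We apply the Proposition to the two kinds of sets in turn.

\medskip\noindent\emph{Sets containing $p$.}
Take a prime $r\equiv1\pmod p$, and let $U=C_p$ act faithfully on $R=C_r$. Let
$W$ be the regular module of $R\rtimes U$. Let $T=\F_pU$, with the
augmentation $\varepsilon$. The fixed vectors of $T$ have augmentation zero,
so (\ref{regular}) holds. For any nontrivial $U$-module the set (\ref{D}) is
$\{1,p\}$. Taking for the $s_i$ the members of $S$ greater than $p$, we obtain
$\cd(P)=S$.

\medskip\noindent\emph{Sets with $p=2$, $2\notin S$ and
$\{4,8,16,32\}\subset S$.}
Take $R=E$, $U$ and $W=X$ from Section 6. Let $N\in\F_2U$ be the sum of all the
group elements, and put
$$
T=\F_2U/\F_2N ,
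$$
with $\varepsilon$ induced by the augmentation.

To check (\ref{regular}), let $y\in\F_2U$ and suppose that an involution $u$
fixes the class of $y$. If $uy=y$, the support of $y$ is a union of pairs
$\{g,ug\}$. If $uy=y+N$, the support contains one element from each of the
$16$ pairs. In both cases $\varepsilon(y)=0$.

Next we check (\ref{fixed}) for $T$. Suppose that a maximal subgroup $M$ fixes
the class of $y$. Then $my=y+\psi(m)N$ for some homomorphism
$\psi\colon M\to\F_2$. The maximal subgroups of an extraspecial group of order
$32$ are nonabelian, so $M'=\Phi(U)$. Hence $\psi$ extends to a homomorphism
$U\to\F_2$, again denoted by $\psi$. The element $f=\sum_{g\in U}\psi(g)g$
satisfies $uf=f+\psi(u)N$ for all $u\in U$. So $y+f$ is fixed by $M$, and is
therefore a linear combination of the two coset sums of $M$. These sums and $f$
are fixed by $U$ modulo $N$. Thus $U$ fixes the class of $y$.

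It follows that $X\oplus(\ker\varepsilon)^{\oplus n}$ satisfies (\ref{avoid}).
Its set (\ref{D}) does not contain $2$, contains $D(U,X)$, and has no member
greater than $32$. By Proposition~\ref{example} it equals $\{1,4,8,16,32\}$.
Taking for the $s_i$ the members of $S$ greater than $32$, we obtain
$\cd(P)=S$.

\medskip
Together with (\ref{half}), this proves the Theorem. \hfill$\square$

\section{Conclusions}

For odd $p$, a single character degree is unavoidable once the $p$-length
exceeds one. In group-theoretic terms, if $l_p(G)\ge2$, then a Sylow
$p$-subgroup of $G$ has a nonabelian quotient with an abelian subgroup of index
$p$. For $p=2$ this can fail, but then the Sylow subgroup has at least five
character degrees, and its smallest nonlinear degree is $4$.

The Theorem also allows a comparison with class bounding sets. A class
bounding set does not contain $p$ \cite{IS}, so for odd $p$ every class
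bounding set bounds the $p$-length. The absence of $p$ is not in general
enough to bound the class \cite{JM}, whereas for odd $p$ it is always enough to
bound the $p$-length.

Finally, there is a consequence for the characters of $G$ itself. Navarro
\cite{Nav} proved the following case of a conjecture of Eaton and Moret\'o: if
$G$ is $p$-solvable with a nonabelian Sylow $p$-subgroup $P$, and $h$ is the
least positive height in the principal $p$-block of $G$, then $p^h$ is the
least nonlinear character degree of $P$. Combining this with (\ref{half}), we
see that the principal block of a $p$-solvable group with $l_p(G)\ge2$ contains
a character of height one if $p$ is odd, and of height one or two if $p=2$. For
the group $G_0$ of Section 6 the least positive height is two.

\end{document}
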